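\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\bD}{\bar{\Delta}}
\newcommand{\bG}{\bar{\Gamma}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title{The determinantal formulae for discriminants in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
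Cayley's method writes the discriminant of forms in at most four variables as a single determinant. For binary forms, Hovinen found a formula of another kind, the open swallowtail. One may ask whether such constructions give new formulae in more variables, where Cayley's method fails.

We show that in large degree they do not. For every smooth projective variety of dimension at least two, embedded by a high power of a very ample line bundle, we classify the homogeneous determinantal formulae for the dual hypersurface: each nontrivial one comes from a unique line bundle by Cayley's method. In particular, for $d$ larger than an absolute constant, the discriminant of forms of degree $d$ has exactly $d+1$ nontrivial formulae in three variables, exactly three in four variables, and none in five or more.
\end{abstract}

\maketitle

Let $X$ be a smooth connected complex projective variety of dimension $n$ with a very ample line bundle $\Ocal(1)$. Put $L:=\Ocal(d)$ and $V:=H^0(X,L)$. For large $d$, the sections with singular zero scheme form an irreducible hypersurface $\Delta\subset V$, the cone over the dual variety. Its equation $D$ is the \textit{discriminant}. When $X=\PP^n$, it is the discriminant of forms of degree $d$ in $n+1$ variables.

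\begin{definition*}
A \textit{determinantal formula} for $D$ is a square matrix $A$ with $\det A=D$ which represents a map of graded free modules over $S:=\CC[V]$. Two formulae are \textit{equivalent} if their cokernels are isomorphic up to a shift of degrees. A formula is \textit{trivial} if it is equivalent to the $1\times1$ matrix $(D)$.
\end{definition*}

We place no bound on the size of $A$ or on the degrees of its entries.

The classical source of formulae is the method of Cayley, developed by Gelfand, Kapranov and Zelevinsky \cite[Chapter 2]{GKZ94} and by Weyman \cite{Wey94}. It attaches to a line bundle on $X$ a complex with determinant $D$, and sometimes this complex has only two terms. For forms of large degree the known square matrices stop at four variables; see \cite{DD01}, applied to the partial derivatives. Such results concern particular constructions and do not exclude other matrices.

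Other matrices do exist when $X=\PP^1$. Hovinen \cite{Hov08} asked whether the binary discriminant has formulae which are neither trivial nor classical, and obtained one from the open swallowtail of Arnol'd and Givental. In \cite{Hov09} he classified the weighted homogeneous formulae for quartic polynomials. Further matrix factorizations of these discriminants appear in \cite{BFI20}.

In this paper we answer the same question for every $X$ of dimension $n\geq2$ and all large $d$. Every nontrivial formula is one of Cayley's (Theorem \ref{ThmMain}). Thus, when his method produces no square matrix, there is none to be found. The proof studies how $\coker A$ is glued along the singular locus of $\Delta$. This point of view is that of Burban and Drozd \cite{BD10} for surface singularities, and is related to the treatment of kernel sheaves by Kerner and Vinnikov \cite{KV09}. The difficulty here is that the gluing data are rational functions whose degree may be comparable to that of $D$.

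Section \ref{SecPrelim} collects the geometry of $\Delta$. Section \ref{SecMain} states the classification and divides its proof into two cases. Section \ref{SecSwallowtail} treats the first, which contains the analogues of the open swallowtail. Sections \ref{SecNodes} and \ref{SecGluing} determine the gluing in the second case by imposing nodes one at a time, and Section \ref{SecFree} finishes the proof. Section \ref{SecApplication} applies the result to forms in several variables.

\section{\label{SecPrelim}Preliminaries}

From now on $n\geq2$. Let $J^1L$ be the bundle of $1$-jets of $L$, and set
\begin{gather*}
\kappa:=\deg D=c_n(J^1L),\qquad \nu:=c_1(J^1L)\cdot\Ocal(1)^{n-1},\\
\beta:=6n^2\nu\,(5+\lceil\log_2\kappa\rceil),\qquad J:=5n\beta,\qquad e:=\lfloor (d-24)/5\rfloor.
\end{gather*}
Our standing hypothesis is
\begin{equation}\label{EqLarge}
d\geq24,\qquad \binom{n+e}{n}\geq J,\qquad \kappa\geq30nJ.
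\end{equation}
It holds for all large $d$, since $\kappa$ and $\binom{n+e}{n}$ grow like $d^n$ while $J=O(d\log d)$.

Points of $X$ are called \textit{generic} if they are independent generic points over a countable algebraically closed field over which all previously chosen data are defined. Any permutation of generic points is induced by an automorphism of $\CC$ over that field. This is what we mean by arguing \textit{by symmetry}.

\begin{lemma}\label{LemJets}
Let $P$ consist of at most $J$ generic points, and let $P'$ consist of at most four arbitrary further points. Then $V$ maps onto the space of $4$-jets of $L$ at $P\cup P'$. If $|P'|\leq3$, a general section with prescribed $4$-jets there has no singular point outside $P\cup P'$.
\end{lemma}

\begin{proof}
Forms of degree $e$ on the ambient projective space span a space of dimension at least $\binom{n+e}{n}$ on $X$, so $P$ imposes independent conditions on them. Hence $P\cup P'$ imposes independent conditions in degree $e+4$. For each point choose a form of this degree vanishing at exactly the others, and multiply its fifth power by all forms of degree $d-5(e+4)\geq4$. This proves the first claim. The second follows because a further singular point imposes $n+1$ conditions and moves in $n$ dimensions.
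\end{proof}

We use the lemma to construct sections with prescribed nodes, cusps ($A_2$) and tacnodes ($A_3$). At such a section, $V$ maps onto the sum of the Tjurina algebras and is therefore a versal deformation of all the singularities at once. Locally, $D$ is then a unit times the product of their discriminants, in disjoint sets of analytic coordinates.

Let $\bD_k$ be the variety of tuples $(f,p_1,\dots,p_k)$ such that the $p_i$ are distinct singular points of $f$. For $k\leq4$ it is a vector bundle over the configuration space of $X$, of dimension $\dim V-k$. We write $\bD:=\bD_1$, with projection $\pi:\bD\to\Delta$, and identify $\Pic\bD$ with $\Pic X$. For a section $m$ of a line bundle on $\bD$, we write $m_i$ for $m(f,p_i)$.

The map $\pi$ is birational. Over the set $U\subset V$ of sections with isolated singularities it is finite, and hence is the normalization. If $f\notin U$, three more singular points can be chosen in a family of dimension at least three. Comparing with $\bD_4$ gives
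\begin{equation}\label{EqCodim}
\operatorname{codim}_{\bD}\bigl(\bD\setminus\pi^{-1}U\bigr)\geq6.
\end{equation}

The Hessian determinant $H$ is a section of a line bundle on $\bD$, of degree $n$ in $f$. Its zero set $\bG$ is irreducible. The singular locus of $\Delta$ has two components, the \textit{caustic} $\Gamma:=\pi(\bG)$ and the \textit{self-intersection locus} $N$, which is the closure of the image of $\bD_2$. Transversally to them, $\Delta$ has an ordinary cusp and an ordinary node respectively.

Let $R:=S/(D)$ and $\Omega:=\Omega^1_{\bD/V}$. In local coordinates $y_1,\dots,y_n$ on $X$, the sheaf $\Omega$ is generated by the $dy_i$ and presented by the Hessian matrix. The one-dimensional local rings $R_N$ and $R_\Gamma$ have colength one in their normalizations, so
\begin{equation}\label{EqLocalRings}
R_N=\{m\in\bar R_N: m_1=m_2\text{ on }\bD_2\},\qquad
R_\Gamma=\{m\in\bar R_\Gamma: dm=0\text{ in }\Omega\}.
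\end{equation}
For the same reason, a fractional ideal of either ring is principal over the ring or over its normalization.

\section{\label{SecMain}The classification}

Equivalence classes of formulae correspond to graded maximal Cohen-Macaulay $R$-modules of rank one, up to shift \cite{Eis80}. Such a module $M$ is the intersection of its localizations in codimension one, and $M^\vee:=\Hom_R(M,R)$ is again such a module.

For a line bundle $\Bcal$ on $X$, put $M_\Bcal:=H^0(\bD,\Bcal)$. By \cite[Theorem 5.1.2]{Wey03}, $R\pi_*\Bcal$ is represented by a minimal complex of graded free $S$-modules with terms
\begin{equation}\label{EqWeyman}
G_k=\bigoplus_{i-q=k}H^q\bigl(X,{\textstyle\bigwedge^i}(J^1L)^*\otimes\Bcal\bigr)\otimes S(-i).
\end{equation}

\begin{definition}
We call $\Bcal$ a \textit{Cayley bundle} if $H^q(X,\bigwedge^i(J^1L)^*\otimes\Bcal)=0$ whenever $q\notin\{i-1,i\}$. The map $G_1\to G_0$ is then its \textit{Cayley formula}.
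\end{definition}

\begin{theorem}\label{ThmMain}
Suppose that $n\geq2$ and that \eqref{EqLarge} holds. Then every nontrivial determinantal formula for $D$ is equivalent to the Cayley formula of a unique Cayley bundle, and every Cayley bundle gives a nontrivial formula.
\end{theorem}

We first decide which of the modules $M_\Bcal$ give formulae.

\begin{proposition}\label{PropCayley}
The module $M_\Bcal$ is maximal Cohen-Macaulay if and only if $\Bcal$ is a Cayley bundle.
\end{proposition}

\begin{proof}
For a Cayley bundle, \eqref{EqWeyman} is a resolution of $M_\Bcal$ of length one. Conversely, suppose that $M_\Bcal$ is maximal Cohen-Macaulay. It suffices to show that $R^i\pi_*\Bcal=0$ for $i>0$, for then \eqref{EqWeyman} is its minimal resolution.

Otherwise, let $\eta$ be a generic point of the union of the supports of these sheaves. Let $r\geq1$ be the dimension of the fibre over $\eta$, and let $c:=\dim R_\eta$. Comparing with $\bD_2$ gives $c\geq2r+1$. In the regular scheme $\bD\times_\Delta\operatorname{Spec}R_\eta$, the closed fibre has codimension at least $c-r\geq r+1$. Hence, for $1\leq i\leq r$, the stalk $(R^i\pi_*\Bcal)_\eta$ injects into the $i$th cohomology of the complement of that fibre. By the choice of $\eta$, this group is the local cohomology $H^{i+1}_\eta(M_\Bcal)$, which vanishes since $i+1<c$. The stalks with $i>r$ vanish as well, a contradiction.
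\end{proof}

Now fix a formula $A$ and put $M:=\coker A$. The pull-back of $\adj A$ to $\bD$ has generic rank one. Dividing a nonzero row by its divisor of common zeros, we obtain
\begin{equation}\label{EqUV}
\adj A|_{\bD}=uv.
\end{equation}
Here $v$ is a row of homogeneous sections of a line bundle $\Bcal$, without common zeros in codimension one, and $u$ is a column of homogeneous sections of $\Bcal^{-1}$. Since $vA=0$, the row $v$ embeds $M$ in $M_\Bcal$. The embedding is an equality at all primes of height one except possibly $N$ and $\Gamma$.

\begin{theorem}\label{ThmCases}
\begin{enumerate}
\item If $M_N$ is not free, then $M=M_\Bcal$.
\item If $M_N$ is free, then $M$ is free.
\end{enumerate}
\end{theorem}

The two parts are proved in Sections \ref{SecSwallowtail} and \ref{SecFree}.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Combine Theorem \ref{ThmCases} with Proposition \ref{PropCayley}. The module $M_\Bcal$ is not free at $N$. It determines $\Bcal$, which by \eqref{EqCodim} is the reflexive hull of $\pi^*M_\Bcal$.
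\end{proof}

\section{\label{SecSwallowtail}Analogues of the open swallowtail}

In this section we suppose that $M_N$ is not free and that $M\neq M_\Bcal$, and derive a contradiction. The two modules agree at $N$, so they differ at $\Gamma$. Thus $M_\Gamma=xR_\Gamma$ for an entry $x$ of $v$ which does not vanish on $\bG$. The dual $M^\vee$ is likewise free at $\Gamma$ and not at $N$.

For a local section $m$ of $\Bcal$, define
\[ \nabla m:=x\,d(m/x), \]
a rational section of $\Omega\otimes\Bcal$ on $\bG$. This operator is $\Ocal_V$-linear, and by \eqref{EqLocalRings} its kernel on $M_\Bcal$ is $M$. For $n=1$ and $x=1$ this is the definition of the open swallowtail in \cite{Hov08}. Let $\Qcal$ be the $\Ocal_{\bG}$-module generated by the values of $\nabla$. If $\sigma$ is a local frame of $\Bcal$, then
\begin{equation}\label{EqQ}
\Qcal=\Omega\otimes\Bcal+\Ocal_{\bG}\nabla\sigma.
\end{equation}

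\begin{lemma}\label{LemSurj}
After replacing $M$ by $M^\vee$ if necessary, $\nabla:\pi_*\Bcal\to\pi_*\Qcal$ is surjective over $U$, and $\Qcal$ is Cohen-Macaulay on $\pi^{-1}U$.
\end{lemma}

\begin{proof}
We work over $U$. The image of $\nabla$ is $\pi_*\Bcal/M$. By the depth lemma it is Cohen-Macaulay with support $\Gamma$. Since $\pi_*\Qcal$ is torsion-free on $\Gamma$, it suffices to prove surjectivity in codimension one on $\Gamma$.

The analytic stalks split over the singular points of $f$, compatibly with $\nabla$. At a cusp the map $\bG\to V$ is an immersion, so surjectivity is automatic. The other points of $\bG$ form an irreducible divisor, whose general member is a section with one tacnode and no other singularity. It is therefore enough to prove surjectivity at one such section.

Up to a smooth factor, the local model is $Y^4+aY^2+bY+c$. On $\bD$ we have coordinates $a$ and $z$, where $z$ is the double root. The divisor $\bG$ is $a=-6z^2$, and on it $b=8z^3$. Thus the image of $\Ocal_V$ in $\Ocal_{\bG}$ consists of the functions with no term linear in $z$. Trivialize $\Bcal$, and trivialize $\Omega$ by $dz$. Then $\nabla=\partial_z+\psi$ with $\psi=-\partial_zx/x$, and
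\[ \nabla1=\psi,\qquad \nabla z=1+z\psi,\qquad \nabla z^2=2z+z^2\psi. \]
Consider a general point of $z=0$. If $\psi$ is regular there, then $\nabla z$ and $\nabla z^2$ generate $\Qcal=\Ocal_{\bG}$ over $\Ocal_V$. If $\psi$ has a pole, then $\nabla1$ and $\nabla z$ generate $\Qcal=\psi\Ocal_{\bG}$, unless $z+1/\psi$ has no linear term. The only exception is therefore a simple pole with residue $-1$.

The preimage of $N$ has equation $\tau=2z^2+a$. The module $M^\vee$ agrees with the conductor $\tau\Ocal_{\bD}$ away from $\Gamma$, and with $x^{-1}R$ at $\Gamma$. So it consists of the $\tau m$ with $d(\tau xm)=0$, and its operator is $\partial_z+\psi^\vee$, where
\[ \psi+\psi^\vee=\left.\frac{\partial_z\tau}{\tau}\right|_{\bG}=-\frac1z. \]
Hence $\psi$ and $\psi^\vee$ are not both exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCases}(1)]
Make the replacement of Lemma \ref{LemSurj}. Let $\bG^\circ\subset\bG\cap\pi^{-1}U$ be the open set where the Hessian has corank at most two, and let $\Sigma\subset\bG^\circ$ be the irreducible locus where it has corank two. Outside $\Sigma$, the variety $\bG^\circ$ is smooth. Along $\Sigma$ it is locally the product of a quadric cone $\CC^2/\{\pm1\}$ with a smooth factor, and its only reflexive modules of rank one are $\Ocal$ and $\Omega$. Since $\Sigma$ is connected, $\Qcal$ has the same type at all of its points.

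Choose $f$ whose only singularity has $4$-jet $y_1^3+y_2^4+y_3^2+\cdots+y_n^2$. The fibre of $\pi$ over $f$ has coordinate ring $T=\CC[y_1,y_2]/(y_1^2,y_2^3)$, and
\[ \dim T=6,\qquad \dim\Omega^1_{T/\CC}=3+4=7. \]
Thus $\pi_*\Bcal$ has six generators at $f$, while $\pi_*\Omega$ needs seven. By Lemma \ref{LemSurj}, $\Qcal$ is not of type $\Omega$. It is therefore invertible on $\bG^\circ$.

Take a frame $\sigma$ of $\Bcal$ on an open subset of $X$. By \eqref{EqQ}, $\nabla\sigma$ generates $\Qcal$ along $\Sigma$, since $\Omega$ is not invertible there. Restrict to the fibre $\Lambda$ of $\bD$ over a generic point of $X$. If $\nabla\sigma$ had zeros on $\bG^\circ\cap\Lambda$, their closure would be a cone of codimension two in $\Lambda$. It would meet the cone of Hessians of corank at least two in codimension at most five. But $(\bG\setminus\bG^\circ)\cap\Lambda$ has codimension at least six in $\Lambda$, by \eqref{EqCodim} and because corank three is six conditions. So $\nabla\sigma$ would vanish at a point of $\Sigma$, which it does not.

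Hence $dy_i\otimes\sigma=\rho_i\nabla\sigma$ with $\rho_i$ regular on $\bG^\circ\cap\Lambda$ and homogeneous of degree zero. These functions extend to the normal cone $\bG\cap\Lambda$, so they are constants, not all zero. The relations of $\Omega$ now say that $(\rho_1,\dots,\rho_n)$ lies in the kernel of every singular symmetric matrix. This is absurd for $n\geq2$.
\end{proof}

\section{\label{SecNodes}Sections with assigned nodes}

Let $p_1,p_2,\dots$ be generic points, at which we fix coordinates and trivializations of our line bundles. For $j\leq J$, let $\Lambda_j\subset V$ be the linear space of sections singular at $p_1,\dots,p_j$. In this section and the next two, a \textit{form} is a homogeneous polynomial on some $\Lambda_j$, and $Z(\cdot)$ denotes a zero set there.

The Hessian determinants $H_1,\dots,H_j$ at the $p_i$ are irreducible forms of degree $n$ in disjoint sets of variables. Put $\Hbf_j:=H_1\cdots H_j$. A \textit{Hessian monomial} is a nonzero constant times a product of powers of the $H_i$. By Lemma \ref{LemJets}, the members of $\Lambda_j$ with a further singular point are dense in an irreducible hypersurface $Z(\tau_j)$.

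Define $F_0:=D$ and
\begin{equation}\label{EqF}
F_{j+1}:=(\partial_gF_j)|_{\Lambda_{j+1}},\qquad\text{where } g\in\Lambda_j,\quad g(p_{j+1})\neq0.
\end{equation}
For one node on a plane curve, the next statement goes back to Salmon; see \cite{BuD}.

\begin{lemma}\label{LemF}
Up to a constant, $F_j=\tau_j\Hbf_j^3$. In particular, $\deg\tau_j=\kappa-(3n+1)j>5\kappa/6$.
\end{lemma}

\begin{proof}
Near a section whose singularities are nodes at the $p_i$, $D$ is a unit times the product of the $j$ critical values. The differential of a critical value is evaluation at the critical point, so $F_j$ does not vanish at this section. Thus $F_j$ is a product of powers of $\tau_j$ and the $H_i$.

To find the exponents, replace the node at $p_i$ by a tacnode. The corresponding factor of $D$ is the discriminant of $Y^4+\alpha Y^3+\gamma Y^2+c_1Y+c_0$. We may arrange that $c_0=c_1=0$ on sections singular at $p_i$, that $dc_0$ is there a unit times evaluation at $p_i$, and that $\alpha,\gamma$ belong to a coordinate system on $\Lambda_j$. The part of this discriminant linear in $c_0,c_1$ is $4\gamma^3(4\gamma-\alpha^2)c_0$. The local equations of $Z(H_i)$ and $Z(\tau_j)$ are $\gamma$ and $4\gamma-\alpha^2$. The claim follows.
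\end{proof}

A form which vanishes on the generic $\Lambda_{j+1}$ is divisible by $\tau_j$. Consequently:
\begin{equation}\label{EqRestrict}
\parbox{0.8\textwidth}{A nonzero form of degree at most $5\kappa/6$ remains nonzero when further generic nodes are imposed, up to $J$ in all.}
\end{equation}

Let $W_i\subset\Lambda_j$ be the locus where the Hessian at $p_i$ has a nonzero kernel vector on which the cubic term of $f$ vanishes. Let $W_i'$ be the closure of the set of $f\in Z(H_i)$ with a singular point other than $p_1,\dots,p_j$. Both are irreducible of codimension two. Their general members have respectively a tacnode at $p_i$, and a cusp at $p_i$ together with one new node.

\begin{lemma}\label{LemW}
\begin{enumerate}
\item $Z(\tau_j,H_i)=W_i\cup W_i'$, and $\deg W_i\leq n(3n-2)$.
\item A form of degree less than $\deg\tau_j-6n+4$ which vanishes on $W_i'$ is divisible by $H_i$.
\item If the form $a$ is not divisible by $\tau_j$, the intersection multiplicity of $a$ and $\tau_j$ along $W_i$ is at most $\nu\deg a$.
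\end{enumerate}
\end{lemma}

\begin{proof}
Neither a node nor a cusp deforms to two singular points. So a member of $Z(\tau_j)$ with no new singular point lies in some $W_l$. Since $W_l\not\subset Z(H_i)$ for $l\neq i$, we obtain the decomposition in (1). Evaluating the cubic term on a column of the adjugate of the Hessian gives a form of degree $3n-2$ which vanishes on $W_i$ but not on $Z(H_i)$. This bounds $\deg W_i$.

The intersection multiplicity of $\tau_j$ and $H_i$ is one along $W_i'$, by Lemma \ref{LemJets}. It is two along $W_i$, by the local equations above. Hence $\deg W_i'\geq n(\deg\tau_j-6n+4)$, and (2) follows from B\'ezout's theorem.

For (3), let $C\subset X$ be a general linear curve section through $p_i$, with tangent vector $t$ there. The kernel $\xi$ of $\Lambda_j\otimes\Ocal_C\to J^1L|_C$ is a subbundle. The quotient $E$ is a subsheaf of $J^1L|_C$ of full rank $n+1$, so $\deg E\leq\nu$. By Cramer's rule, $\xi\otimes\det E$ is a quotient of $\bigwedge^{n+2}\Lambda_j\otimes\Ocal_C$, and hence is globally generated.

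A member $f$ of the fibre $\xi_{p_i}$ is a limit of sections singular at two colliding points of $C$. Along $C$, it therefore vanishes to order at least four, and its partial derivatives to order at least two. So $t$ is in the kernel of its Hessian, and its cubic term vanishes on $t$. These are $n+1$ independent conditions, so they define $\xi_{p_i}$.

Now let $\theta$ be a general section of $\xi\otimes\det E$. It takes values in $Z(\tau_j)$, and $a(\theta)\neq0$. The singularities of $\theta(p_i)$ are a tacnode at $p_i$ and nodes at the other $p_l$. At this point, $W_i$ is a smooth divisor in the smooth variety $Z(\tau_j)$. The multiplicity in question is thus at most the order of $a(\theta)$ at $p_i$. This is at most $\nu\deg a$, because $a(\theta)$ is a section of $(\det E)^{\deg a}$.
\end{proof}

\section{\label{SecGluing}Gluing along the self-intersection locus}

A formula which is free at $N$ will give an identity $F_2=aa'-bb'$, that is, a $2\times2$ formula for $F_2$. We first restrict the possible degrees in such identities. All identities are homogeneous, and a form which is zero is assigned the degree that homogeneity requires.

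\subsection{Formulae of size two}

Suppose that $F_j=aa'-bb'$, with $a\neq0$ of degree at most $\kappa/2$. On a generic $\Lambda_{j+1}$ we have $a\neq0$ and $aa'=bb'$. Unique factorization gives
\begin{equation}\label{EqFactor}
a=sr,\qquad b=sr',\qquad b'=s'r,\qquad a'=s'r'\qquad\text{on }\Lambda_{j+1},
\end{equation}
where $s$ is the greatest common divisor of $a$ and $b$ there. By \eqref{EqF} and the Leibniz rule, $F_{j+1}$ lies in the ideal of these four forms. Therefore
\begin{equation}\label{EqStep}
F_{j+1}\in(s,s')\cap(r,r').
\end{equation}

We call a prime divisor of $\bD$ \textit{local} if it is $\bG$ or the preimage of a divisor of $X$.

\begin{lemma}\label{LemGcd}
In this situation, suppose that $s$ is a Hessian monomial.
\begin{enumerate}
\item We have $Z(a,b)\subset Z(\Hbf_j)$ in $\Lambda_j$.
\item If $a$ is not a Hessian monomial and $j\leq5+\log_2\kappa$, then $\deg b\leq\beta$.
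\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $Y:=Z(a,b)\setminus Z(\Hbf_j)$ is nonempty. It lies in $Z(\tau_j)$, and $\tau_j$ does not divide $a$. So $a$ and $b$ define on it a complete intersection of codimension two. Each member of $Y$ has a new singular point $q$. Hence each component of $Y$ is the image of a prime divisor in the variety of pairs $(f,q)$, with $f\in\Lambda_j\setminus Z(\Hbf_j)$ singular at a new point $q$. If this divisor dominates $X$, its generic fibre lies in $Z(s)$, and so equals $Z(H_{j+1})$. Thus all these divisors are restrictions of local divisors.

Choose one of them. As $n\geq2$, Lemma \ref{LemJets} gives an $f\in Y$ with exactly two new singular points $q_1,q_2$, such that both $(f,q_1)$ and $(f,q_2)$ lie on the chosen divisor. The germ of $Y$ at $f$ is a union $Y_1\cup Y_2$ of nonempty germs of codimension two, arising from singular points near $q_1$ and $q_2$. The conditions at the two points are independent, so $Y_1\cap Y_2$ has codimension at least four. This contradicts Hartshorne's theorem that a Cohen-Macaulay germ is connected in codimension one \cite[Theorem 18.12]{Eis95}.

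(2) Let $a_0$ be an irreducible factor of $a$ other than the $H_i$. Then $a_0$ is prime to $F_j$. Since $F_j\in(a_0,b)$, it is prime to $b$ too. Along each component $W$ of $Z(a_0,b)$, the intersection multiplicities satisfy
\[ I_W(a_0,b)\leq I_W(a_0,F_j)=I_W(a_0,\tau_j)+3I_W(a_0,\Hbf_j). \]
By (1), $W$ lies in some $Z(H_i)$. By Lemma \ref{LemW}(2), it is not $W_i'$. So the first term on the right is zero unless $W=W_i$. B\'ezout's theorem and Lemma \ref{LemW} now give
\[ \deg a_0\deg b\leq\bigl(j\nu\, n(3n-2)+3nj\bigr)\deg a_0\leq\beta\deg a_0. \qedhere \]
\end{proof}

The following descent is the main step.

\begin{proposition}\label{PropDescent}
Let $j\leq4$ and $F_j=aa'-bb'$, where $a\neq0$ and
\[ \deg b\geq\deg a+\beta,\qquad \deg b'\geq\deg a+\beta. \]
Then $a$ is a Hessian monomial.
\end{proposition}

\begin{proof}
The hypotheses give $\deg a\leq\kappa/2$. We show that a counterexample on $\Lambda_j$, for any $j\leq5+\log_2\kappa$, yields one on $\Lambda_{j+1}$ in which $\deg a$ is at most half as large. Since $\deg a\geq1$ in a counterexample, this suffices.

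Factor as in \eqref{EqFactor}. Lemma \ref{LemGcd}(2), applied to $(a,b)$ and to $(a,b')$, shows that neither $s$ nor $r\gcd(s,s')$ is a Hessian monomial. By \eqref{EqStep}, $\gcd(s,s')$ divides $F_{j+1}$. Its degree is less than $\deg\tau_{j+1}$, so it is a Hessian monomial. Hence $r$ is not.

One of $s,r$ has degree at most $\frac12\deg a$. If it is $s$, use \eqref{EqStep} to write $F_{j+1}=sc-s'c'$. Then
\[ \deg s'-\deg s=\deg b'-\deg a,\qquad \deg c'=\deg b+\deg r-1\geq\deg b, \]
so this is a counterexample. If it is $r$, write $F_{j+1}=rc-r'c'$ instead. The same equations hold with $s,s',b$ and $r,r',b'$ interchanged.
\end{proof}

\subsection{The gluing function}

Assume from now on that $M_N$ is free. Then $\adj A$ does not vanish on $N$, and \eqref{EqUV} gives $u_1v_1=u_2v_2\neq0$ on $\bD_2$. So there is a rational section $\varphi$ of $\Bcal\boxtimes\Bcal^{-1}$ on $\bD_2$ with
\begin{equation}\label{EqPhi}
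v_1=\varphi v_2,\qquad u_2=\varphi u_1.
\end{equation}
Differentiating $\det A$ gives
\begin{equation}\label{EqJacobi}
F_1=v_1(\partial_gA)u_1.
\end{equation}

\begin{proposition}\label{PropGluing}
We have $\varphi=\chi_1/\chi_2$, where $\chi$ is a homogeneous rational section of $\Bcal$ on $\bD$ whose zeros and poles are local divisors.
\end{proposition}

Steps 1 and 4 of the proof adapt two familiar counting arguments: Plotkin's bound for codes, and the principle behind Deza's theorem \cite{Dez74} that a large equidistant family of sets is a sunflower.

\begin{proof}
A nonzero term of \eqref{EqJacobi} involves an entry of $v$ and an entry of $u$ whose degrees sum to less than $\kappa$. Call them $w$ and $w^*$, in such an order that $\deg w<\kappa/2$. By \eqref{EqRestrict}, the forms $w_1,\dots,w_j$ are nonzero on $\Lambda_j$, and $w_1/w_2=\varphi^{\pm1}$. On $\Lambda_j$ write
\[ w_i/w_k=a_{ik}/a_{ki} \]
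in lowest terms. By symmetry all the $a_{ik}$ have the same degree $\delta_j$, and $\delta_j$ does not increase with $j$.

On $\Lambda_2$, by \eqref{EqPhi}, one of $a_{12},a_{21}$ divides $v_1$ and the other divides $u_1$. Differentiating \eqref{EqJacobi} therefore gives $F_2\in(a_{12},a_{21})$. By \eqref{EqStep} and induction,
\begin{equation}\label{EqMember}
F_j\in(a_{12},a_{21})\quad\text{on }\Lambda_j,\qquad 2\leq j\leq J.
\end{equation}

\textit{Step 1: $\delta_3\leq\kappa/3$.} If $\deg w^*>5\kappa/6$, then $\delta_3\leq\deg w<\kappa/6$. Otherwise $w_iw_i^*$ is nonzero on $\Lambda_3$. It is an entry of $\adj A$, so it does not depend on $i$. Hence the least common multiple of $w_1,w_2,w_3$ has degree less than $\kappa$. Comparing orders along each irreducible form shows that $a_{12}a_{23}a_{31}$ divides this multiple.

\textit{Step 2: either $a_{12}$ is a Hessian monomial on $\Lambda_3$, or $\delta_4\leq\beta$.} Suppose the first alternative fails. Apply \eqref{EqFactor} to $(a,b)=(a_{12},a_{21})$ with $j=3$, so that $\deg r=\delta_4$. If $s$ is a Hessian monomial, Lemma \ref{LemGcd}(2) gives $\delta_3\leq\beta$. If not, write $F_4=sc-s'c'$. Then
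\[ \deg s'-\deg s=\kappa-3-2\delta_3\geq\beta,\qquad \deg c'-\deg s=2\delta_4-1, \]
and Proposition \ref{PropDescent} forces $2\delta_4-1<\beta$.

Now fix $j:=J-1$. The next two steps show that $a_{12}$ is a Hessian monomial on $\Lambda_j$. In them we may assume $\delta_4\leq\beta$.

\textit{Step 3: $Z(a_{ik},a_{ki})\subset Z(H_iH_k)$ in $\Lambda_j$.} There is an $l$ with $4\leq l\leq\beta+4$ and $\delta_{l+1}=\delta_l$. By \eqref{EqMember} and Lemma \ref{LemGcd}(1), $Z(a_{12},a_{21})\subset Z(\Hbf_l)$ in $\Lambda_l$. The same inclusion then holds in $\Lambda_j$. By symmetry, it still holds when the indices $3,\dots,l$ are replaced by any $l-2$ indices from $\{3,\dots,j\}$. A component of $Z(a_{12},a_{21})$ has codimension two, so it lies in at most two of the hypersurfaces $Z(H_3),\dots,Z(H_j)$. Choosing indices which avoid these proves the claim.

\textit{Step 4: $a_{12}$ is a Hessian monomial on $\Lambda_j$.} For an irreducible form $y$ other than the $H_i$, and an integer $t$, put
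\[ I(y,t):=\{i:\ord_yw_i>t\}\subset\{1,\dots,j\}. \]
The order of $a_{12}$ along $y$ is the number of $t$ for which $I(y,t)$ contains $1$ but not $2$. So at most $\beta$ sets $I(y,t)$ have this property. By symmetry, if one subset occurs as an $I(y,t)$, then so do all subsets of the same size. For a size $h$ with $2\leq h\leq j-2$, this would give $\binom{j-2}{h-1}\geq j-2>\beta$ such sets.

Suppose that $a_{12}$ is not a Hessian monomial. Then all sets of size $1$, or all sets of size $j-1$, occur. In the first case there are irreducible forms $y_1,\dots,y_j$, none a Hessian, such that $y_i$ divides $a_{ik}$ for all $k\neq i$. In the second case the same holds with $a_{ki}$. Either way, the $y_i$ are pairwise coprime of degree at most $\beta$, and by Step 3
\begin{equation}\label{EqPetals}
Z(y_i,y_k)\subset Z(H_iH_k).
\end{equation}

For each pair $\{i,k\}$, choose a component of $Z(y_i,y_k)$. It lies in $Z(H_i)$ or in $Z(H_k)$. So for some $i$, the components chosen for at least $(j-1)/2$ indices $k$ lie in $Z(H_i)$. They are components of $Z(y_i,H_i)$, which has at most $n\beta$ components. Since $(j-1)/2>2n\beta$, one component $W$ is chosen for three indices $k$. By \eqref{EqPetals}, the Hessians of at least two of these three indices vanish on $W$. So does $H_i$. This is impossible, as $W$ has codimension two.

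\textit{Step 5: return to $\Lambda_2$.} On $\Lambda_j$ we now have $w_1/w_2=\lambda\prod H_i^{k_i}$ for a constant $\lambda$. Interchanging $p_1$ and $p_2$ shows that
\[ w_1/w_2=\lambda(H_1/H_2)^k\quad\text{on }\Lambda_j \]
for an integer $k$, and $n|k|\leq\delta_3\leq\kappa/3$. The constant $\lambda$ is unchanged if one of $p_3,\dots,p_j$ is replaced by a further generic point, as one sees by restricting both identities to $\Lambda_{j+1}$. So it is unchanged if all of them are replaced, and we may take them generic over a field containing $\lambda$. After clearing denominators, the identity has degree at most $5\kappa/6$. By \eqref{EqRestrict}, it holds on $\Lambda_2$.

Thus $\varphi=\mu(p_1,p_2)(H_1/H_2)^{\pm k}$ on $\bD_2$, where $\mu$ is a rational section of a line bundle on $X\times X$. Restricting to $\bD_3$ gives $\mu(p_1,p_2)\mu(p_2,p_3)=\mu(p_1,p_3)$. Fix a general $p_3$ and take $\chi:=\mu(\,\cdot\,,p_3)H^{\pm k}$.
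\end{proof}

\section{\label{SecFree}Modules which are free along the self-intersection locus}

For a fractional ideal $I$ of $R$ and a prime divisor $G$ of $\bD$, let $\ord_GI$ be the least order along $G$ of an element of $I$.

\begin{lemma}\label{LemOrder}
Let $I$ be a maximal Cohen-Macaulay fractional ideal which agrees with $R$ in codimension one, except along the images of finitely many local divisors. Then $\ord_GI\leq0$ for each local divisor $G$.
\end{lemma}

\begin{proof}
Choose $f$ with exactly two singular points $q_1,q_2$, both nodes or both cusps, such that each $(f,q_i)$ lies on $G$ and on none of the other exceptional divisors. We work with analytic germs at $f$. There $\Delta$ has two branches $\Delta^1$ and $\Delta^2$, meeting along $N$. Let $I^i$ be the reflexive hull of the image of $I$ in the meromorphic functions on $\Delta^i$. We have an exact sequence
\[ 0\to I\to I^1\oplus I^2\to Q\to0, \]
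where $Q$ is the module of differences $m^1-m^2$, regarded as meromorphic functions on $N$. Indeed, $I$ is contained in the kernel and agrees with it in codimension one.

Let $Y$ be the locus where both singular points persist and lie on $G$. It has codimension three in $\Delta$. Along $Y$, the module $I$ has depth three and the $I^i$ have depth at least two. So $Q$ has depth at least two, and its sections extend across $Y$.

At a point of $N\setminus Y$, one of the two singular points is not on $G$. The corresponding $I^i$ is there the structure sheaf of $\Delta^i$. Hence the constant $1$ is a section of $Q$ outside $Y$, and therefore at $f$. Write $1=m^1-m^2$ with $m^i\in I^i$. If $\ord_GI>0$, then $m^i$ is holomorphic on $\bD$ near $(f,q_i)$ and vanishes on $G$. Evaluating at $(f,q_1,q_2)$ gives $1=0$.
\end{proof}

\begin{lemma}\label{LemLowDegree}
Let $m\neq0$ be a homogeneous regular function on $\bD$ with $m_1=m_2$ on $\bD_2$.
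\begin{enumerate}
\item If $\deg m\leq\kappa-10n$, then $m\in R_\Gamma$.
\item If $\deg m<10n$, then $m$ does not vanish on $\bG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $p$ near the generic point $p_1$, extend $m(f,p)$ to a form in $f\in V$. Differentiate it with respect to $p$ at $p_1$, in the direction $t$ given by the first column of the adjugate of the Hessian. This gives a form $m'$ on $\Lambda_1$ of degree $\deg m+n-1$. On $Z(H_1)$ the vector $(0,t)$ is tangent to $\bD$, and $m'$ is the derivative of $m$ along it.

If $f\in Z(H_1)$ has a second singular point, then $(0,t,0)$ is tangent to $\bD_2$, and $m_1=m_2$ gives $m'(f)=0$. So $m'$ vanishes on $W_1'$. Its degree is less than $\kappa-9n+3=\deg\tau_1-6n+4$. By Lemma \ref{LemW}(2), $H_1$ divides $m'$. Hence $dm=0$ in $\Omega$, and \eqref{EqLocalRings} applies.

(2) On $\Lambda_{10}$ we have $m_1=\cdots=m_{10}\neq0$, by \eqref{EqRestrict}. If $m$ vanished on $\bG$, this form would be divisible by $\Hbf_{10}$, which has degree $10n$.
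\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCases}(2)]
Take $\chi$ as in Proposition \ref{PropGluing}, and let $I\cong M$ be the fractional ideal generated by the entries of $v/\chi$. These entries satisfy $m_1=m_2$, and one of them is a unit in $\bar R_N$. So $I_N=R_N$ by \eqref{EqLocalRings}. Thus Lemma \ref{LemOrder} applies both to $I$ and to $I^\vee=(R:I)$.

If $I$ is principal at the image of a local divisor $G$, then $\ord_GI+\ord_GI^\vee=0$. The only other possibility is that $G=\bG$ and $I_\Gamma$ is a module over $\bar R_\Gamma$. The sum is then $2$, the order of the conductor of a cusp. By Lemma \ref{LemOrder} this case does not occur, and both orders vanish for every $G$. Hence $\chi$ has no zeros or poles, and we may assume that $\Bcal=\Ocal$ and $\chi=1$. Moreover, $I$ agrees with $R$ in codimension one away from $\Gamma$, and $I_\Gamma=xR_\Gamma$ for a unit $x$ of $\bar R_\Gamma$.

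It remains to show that $I_\Gamma=R_\Gamma$. It suffices to find a unit of $R_\Gamma$ in $I$ or in $I^\vee$. The entries of $v$ lie in $I$, and by \eqref{EqUV} those of $u$ lie in $I^\vee$. Each satisfies $m_1=m_2$, and its order along $\bG$ is either zero or at least two.

By Lemma \ref{LemF}, $F_1$ has order three along $Z(H_1)$. So some nonzero term of \eqref{EqJacobi} has order at most three. It involves two entries $m,m^*$ of $u$ and $v$ with $\deg m+\deg m^*<\kappa$, and one of them, say $m$, has order zero. If $\deg m\leq\kappa-10n$, then $m$ is a unit of $R_\Gamma$ by Lemma \ref{LemLowDegree}. Otherwise $\deg m^*<10n$, and the same lemma shows that $m^*$ is a unit of $R_\Gamma$. Thus $I=R$.
\end{proof}

\section{\label{SecApplication}Application to forms in several variables}

For projective space, the bound on $d$ does not depend on the dimension, and the Cayley bundles can be listed.

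\begin{theorem}\label{ThmForms}
There is an absolute constant $d_0$ such that the following holds for all $d\geq d_0$. Up to equivalence, the nontrivial determinantal formulae for the discriminant of forms of degree $d$ are:
\begin{enumerate}
\item in three variables, the $d+1$ Cayley formulae of $\Ocal(b)$ with $d-3\leq b\leq2d-3$;
\item in four variables, the three Cayley formulae of $\Ocal(b)$ with $2d-5\leq b\leq2d-3$;
\item in five or more variables, none.
\end{enumerate}
In none of these cases is the discriminant the determinant of a matrix of linear forms.
\end{theorem}

\begin{proof}
On $\PP^n$ we have $J^1L\cong\Ocal(d-1)^{n+1}$, so $\kappa=(n+1)(d-1)^n$ and $\nu=(n+1)(d-1)$. Hence $J=O(n^5d\log d)$, with an absolute implied constant. For $e\geq20$ and $n\geq2$,
\[ \binom{n+e}{n}\geq\binom{n+20}{20}^{1/4}\binom{e+2}{2}^{3/4}\geq c\,n^5e^{3/2} \]
with $c>0$ absolute. Also $\kappa\geq2^{n-2}(d-1)^2$. So \eqref{EqLarge} holds for all $n\geq2$ once $d$ exceeds an absolute constant.

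The bundle $\bigwedge^i(J^1L)^*\otimes\Ocal(b)$ is a sum of copies of $\Ocal(b-i(d-1))$. So $\Ocal(b)$ is a Cayley bundle exactly when these have no $H^0$ for $i\geq2$ and no $H^n$ for $i\leq n-1$. This means
\[ (n-1)(d-1)-n\leq b\leq2d-3, \]
which with Theorem \ref{ThmMain} gives the three lists. For the listed bundles, \eqref{EqWeyman} has a generator in degree $0$ and a minimal relation in degree $n+1$. It is therefore not linear.
\end{proof}

The formulae in (1) and (2) are the classical ones for the resultant of the partial derivatives; explicit matrices are given in \cite{DD01}. Part (3) holds more generally.

\begin{corollary}
Suppose that $X$ has Picard number one and dimension $n\geq4$. For all large $d$, every determinantal formula for $D$ is trivial. Consequently, every arithmetically Cohen-Macaulay subscheme of codimension two in $\PP(V)$ which lies on the dual variety is a hypersurface section of it.
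\end{corollary}

\begin{proof}
Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz04} and Serre duality give a constant $c$, independent of $d$, with the following property. Let $\mathcal N$ be a line bundle numerically equivalent to $t\,\Ocal(1)$, and let $0\leq k\leq n$. Then $\bigwedge^kT_X\otimes\mathcal N$ has nonzero cohomology exactly in degree $0$ if $t\geq c$, and exactly in degree $n$ if $t\leq-c$.

The bundle $\bigwedge^i(J^1L)^*$ is an extension of $\bigwedge^iT_X\otimes L^{-i}$ by $\bigwedge^{i-1}T_X\otimes L^{-i}$. For $i=2,3$, neither $0$ nor $n$ belongs to $\{i-1,i\}$. So a Cayley bundle numerically equivalent to $b\,\Ocal(1)$ has $|b-2d|<c$ and $|b-3d|<c$. This is impossible for $d\geq2c$. Finally, the ideal in $R$ of a subscheme as in the statement is maximal Cohen-Macaulay of rank one, hence principal.
\end{proof}

Both hypotheses of Theorem \ref{ThmMain} are needed in some form. The open swallowtail is an exception for $n=1$. The discriminant of ternary cubics is a linear combination of the cube and the square of Aronhold's two invariants, which gives a $2\times2$ formula that is not of Cayley's type. We have not tried to optimize $d_0$, and our argument does not reach small degrees, where too few nodes can be assigned for the descent. It would be interesting to know whether the ternary cubic is the only exception with $n\geq2$ and $d\geq3$.

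\begin{thebibliography}{GKZ94}

\bibitem[BFI20]{BFI20} R.-O. Buchweitz, E. Faber and C. Ingalls, \textit{A McKay correspondence for reflection groups}, Duke Math. J. \textbf{169} (2020); arXiv:1709.04218.

\bibitem[BD10]{BD10} I. Burban and Y. Drozd, \textit{Maximal Cohen-Macaulay modules over non-isolated surface singularities and matrix problems}, arXiv:1002.3042.

\bibitem[BuD]{BuD} L. Bus\'e and T. Dedieu, \textit{Generalized weight properties of resultants and discriminants, and applications to projective enumerative geometry}, preprint.

\bibitem[DD01]{DD01} C. D'Andrea and A. Dickenstein, \textit{Explicit formulas for the multivariate resultant}, J. Pure Appl. Algebra \textbf{164} (2001), 59--86.

\bibitem[Dez74]{Dez74} M. Deza, \textit{Solution d'un probl\`eme de Erd\H{o}s-Lov\'asz}, J. Combin. Theory Ser. B \textbf{16} (1974), 166--167.

\bibitem[Eis80]{Eis80} D. Eisenbud, \textit{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

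\bibitem[Eis95]{Eis95} D. Eisenbud, \textit{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[GKZ94]{GKZ94} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \textit{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Hov08]{Hov08} B. Hovinen, \textit{A new determinantal formula for the classical discriminant}, arXiv:0812.1197.

\bibitem[Hov09]{Hov09} B. Hovinen, \textit{Matrix factorizations of the classical discriminant}, Ph.D. thesis, University of Toronto, 2009.

\bibitem[KV09]{KV09} D. Kerner and V. Vinnikov, \textit{Determinantal representations of singular hypersurfaces in $\PP^n$}, arXiv:0906.3012.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \textit{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Wey94]{Wey94} J. Weyman, \textit{Calculating discriminants by higher direct images}, Trans. Amer. Math. Soc. \textbf{343} (1994), 367--389.

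\bibitem[Wey03]{Wey03} J. Weyman, \textit{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
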